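\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\HHH}{\operatorname{HH}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}

\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
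\newtheorem*{namedtheorem}{Theorem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Determinants, rigid lattices and Picard groups]{On determinants, rigid lattices and finiteness of Picard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OO$ be a discrete valuation ring and let $\Lambda$ be an $\OO$-order in a separable algebra. For $\OO$ the ring of Witt vectors over an algebraically closed field, Eisele proved that only finitely many $\Lambda$-lattices of each rank have no self-extensions, and deduced that the Picard group of $\Lambda$ is finite whenever $\HHH^1(\Lambda)=0$. We give a short proof by linear algebra. Cramer's rule attaches to each such lattice a polynomial of bounded degree, and non-isomorphic lattices with the same rational span give linearly independent polynomials. The argument works over every discrete valuation ring and yields explicit bounds.
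\end{abstract}

\maketitle

\section{Introduction}

Let $\OO$ be a discrete valuation ring with uniformiser $\pi$ and field of fractions $K$, and let $\Lambda$ be an $\OO$-order in a separable $K$-algebra $A$. The case of most interest is that of a block of a finite group over the ring of Witt vectors $W(k)$, where $k$ is an algebraically closed field of characteristic $p>0$. As the residue field is then infinite, the Jordan--Zassenhaus theorem is not available, and there can be infinitely many isomorphism classes of lattices of the same rank. Eisele \cite{EiseleGeometry} showed that finiteness is restored if one only counts lattices of the following kind.

\begin{defi}
We say that a $\Lambda$-lattice $L$ is \emph{rigid} when the group $\Ext^1_\Lambda(L,L)$ vanishes.
\end{defi}

If $K$ has characteristic zero, then permutation lattices for finite groups and their direct summands are examples. The purpose of this note is to give an elementary proof of Eisele's theorem, which is the case $\OO=W(k)$ of the next statement.

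\begin{namedtheorem}[Theorem A]
Let $n\in\N$. The rigid $\Lambda$-lattices of $\OO$-rank at most $n$ fall into finitely many isomorphism classes.
\end{namedtheorem}

The earlier proofs we know of are geometric, like those of the analogous fact for modules over finite-dimensional algebras (see \cite{DonaldFlanigan, Dade}). In \cite{EiseleGeometry} lattices are arranged in families parametrised by smooth varieties of truncated Witt vectors. A formal deformation over a power series ring, followed by a specialisation argument, shows that a rigid lattice occupies an open part of its family. A shorter route is provided by the recent preprint \cite[\S3.1]{OpenAI}, which proves a finiteness lemma for orbits of smooth affine group schemes over $W(\bar{\mathbb F}_p)$. It is applied there to automorphisms and gradings of orders, and applying it to the scheme of representations of $\Lambda$ gives Theorem~A over that ring. Its proof bounds the orbits in the special fibre using the theorem on fibre dimensions over a valuation ring. It then moves integral points into a slice by Hensel's lemma, and counts the isolated points of that slice.

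The proof given here needs no algebraic geometry and no lifting process, and it makes no assumption on completeness, ramification or the residue field. Given a rigid lattice $L$, we write down a matrix $T$ whose entries are polynomials in the matrices affording a second lattice $M$. This $T$ is a homomorphism from $L$ to $M$ whenever the two have isomorphic $K$-spans, and it is the identity matrix when $M=L$. Hence $\det T$ takes the value $1$ at $L$, and vanishes modulo $\pi$ at every non-isomorphic lattice with the same $K$-span (Theorem~\ref{thm separating}). Polynomials which separate points in this way are linearly independent, and as their degrees are bounded there can only be finitely many of them (Theorem~\ref{thm count}).

The individual ingredients have precedents. Rigidity enters through the lifting of endomorphisms modulo $\pi$, a reformulation recalled in \cite[\S1]{EiseleGeometry}. It provides a maximal non-vanishing minor which is a unit, and such a minor is also the starting point of \cite[\S3.1]{OpenAI}. Solving an intertwining equation of constant rank in order to produce a similarity goes back to Wasow \cite{Wasow}, and was carried over to integral domains and the Zariski topology by Ohm and Schneider \cite{OhmSchneider}. The final count is the linear independence method of extremal combinatorics (see \cite{Koornwinder, BabaiFrankl}). Our contribution is the observation that one determinant per lattice, combined with this count, is enough.

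Theorem~A was devised to settle the finiteness problem for Picard groups of blocks, which arose in the work of Boltje, Kessar and Linckelmann \cite{BKL}. We recover that application as well. For $\OO=W(k)$, the following theorem and its two corollaries are again due to Eisele \cite{EiseleGeometry}.

\begin{namedtheorem}[Theorem B]
If the first Hochschild cohomology $\HHH^1(\Lambda)$ vanishes, then the groups $\Pic_\OO(\Lambda)$ and $\Out_\OO(\Lambda)$ are finite.
\end{namedtheorem}

\begin{corollary}\label{cor blocks}
Suppose that $K$ has characteristic zero. Then every block of the group algebra $\OO G$ of a finite group $G$ has finite Picard group.
\end{corollary}

\begin{corollary}\label{cor bases}
Suppose that $K$ has characteristic zero and $G$ is a finite group. Then the unit group of $\OO G$, acting by conjugation, has finitely many orbits on the set of group bases of $\OO G$.
\end{corollary}

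Since the proof is a dimension count, it also produces bounds. A small variation makes them independent of $\OO$, and even of $\Lambda$. This is not needed for any of the results above.

\begin{prop}\label{prop bounds}
\leavevmode
\begin{enumerate}
\item An $A$-module of dimension $n$ contains at most $(n^4+1)^{n^2}$ isomorphism classes of full rigid $\Lambda$-lattices.
\item If $\HHH^1(\Lambda)=0$, then the order of $\Pic_\OO(\Lambda)$ is bounded by a function of the $\OO$-rank of $\Lambda$ alone.
\end{enumerate}
\end{prop}

\begin{namedtheorem}[Notation and conventions]
We work with right modules, and matrices act on row vectors. A $\Lambda$-lattice is a $\Lambda$-module $L$ which is free of finite rank over $\OO$, and its $K$-span is $KL=K\otimes_\OO L$. We write $\Lambda^{\rm e}=\Lambda^{\rm op}\otimes_\OO\Lambda$, so that $\HHH^1(\Lambda)=\Ext^1_{\Lambda^{\rm e}}(\Lambda,\Lambda)$. The group $\Pic_\OO(\Lambda)$ consists of the isomorphism classes of invertible $\Lambda$-$\Lambda$-bimodules on which $\OO$ acts centrally. By Morita theory these correspond to the $\OO$-linear self-equivalences of the module category of $\Lambda$.
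\end{namedtheorem}

\section{Prerequisites}

Fix an $\OO$-basis $\lambda_1,\ldots,\lambda_d$ of $\Lambda$ and an integer $n\geq 1$, and set $E=\OO^{n\times n}$. A $\Lambda$-lattice of rank $n$ with a chosen $\OO$-basis is described by the tuple $\bx=(x_1,\ldots,x_d)\in E^d$ of matrices by which $\lambda_1,\ldots,\lambda_d$ act. We denote this lattice by $L(\bx)$, and only use that notation for tuples which arise in this way. For arbitrary $\bx,\by\in E^d$ define an $\OO$-linear map
\begin{equation}
\delta_{\bx,\by}:\ E\longrightarrow E^d:\ T\mapsto (x_1T-Ty_1,\ \ldots,\ x_dT-Ty_d).
\end{equation}
Its kernel is $\Hom_\Lambda(L(\bx),L(\by))$. Solving the same linear equations over $K$ shows that $\rank\delta_{\bx,\by}=n^2-\dim_K\Hom_A(KL(\bx),KL(\by))$. In particular,
\begin{equation}\label{eqn rank}
\rank\delta_{\bx,\by}=\rank\delta_{\bx,\bx}\qquad\text{if } KL(\by)\cong KL(\bx).
\end{equation}

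The following standard fact is the only place where rigidity is used.

\begin{lemma}\label{lemma summand}
If $L=L(\bx)$ is rigid, then the image of $\delta_{\bx,\bx}$ is a direct summand of the $\OO$-module $E^d$.
\end{lemma}

\begin{proof}
It suffices to show that the cokernel is torsion-free. Suppose that $\delta_{\bx,\bx}(T)=\pi D$ with $T\in E$ and $D\in E^d$. Then $T$ induces a $\Lambda$-homomorphism $L\to L/\pi L$. The exact sequence
\begin{equation}
\End_\Lambda(L)\longrightarrow\Hom_\Lambda(L,L/\pi L)\longrightarrow\Ext^1_\Lambda(L,L)=0
\end{equation}
shows that $T=S+\pi T'$ for some $S\in\ker\delta_{\bx,\bx}$ and $T'\in E$. Hence $D=\delta_{\bx,\bx}(T')$.
\end{proof}

\section{Separating polynomials and rigidity}

In this section we construct the polynomial attached to a rigid lattice. By a polynomial on $E^d$ we mean a polynomial over $\OO$ in the $dn^2$ matrix entries of a tuple $\by\in E^d$.

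\begin{thm}\label{thm separating}
Let $L(\bx)$ be rigid of rank $n$. There is a polynomial $f$ on $E^d$ of degree at most $n^3$ such that
\begin{enumerate}
\item $f(\bx)=1$, and
\item $f(\by)\in\pi\OO$ whenever $KL(\by)\cong KL(\bx)$ and $L(\by)\not\cong L(\bx)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r\leq n^2$ be the rank of $\delta_{\bx,\bx}$. By Lemma~\ref{lemma summand} there are $e_1,\ldots,e_r\in E$ whose images under $\delta_{\bx,\bx}$ are part of an $\OO$-basis of $E^d$. Let $\varphi_1,\ldots,\varphi_r:\ E^d\to\OO$ be the corresponding coordinate functions, and let $e_0\in E$ be the identity matrix. For $\by\in E^d$ define
\begin{equation}\label{eqn T}
T(\by)=\det\begin{pmatrix}
e_0&e_1&\cdots&e_r\\
\varphi_1(\delta_{\bx,\by}e_0)&\varphi_1(\delta_{\bx,\by}e_1)&\cdots&\varphi_1(\delta_{\bx,\by}e_r)\\
\vdots&\vdots&&\vdots\\
\varphi_r(\delta_{\bx,\by}e_0)&\varphi_r(\delta_{\bx,\by}e_1)&\cdots&\varphi_r(\delta_{\bx,\by}e_r)
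\end{pmatrix}\in E,
\end{equation}
where the determinant is to be expanded along its first row. Thus $T(\by)$ is a linear combination of $e_0,\ldots,e_r$ whose coefficients are signed $r\times r$ minors of the remaining rows. The entries of those rows have degree at most one in $\by$. Therefore $f(\by)=\det T(\by)$ is a polynomial of degree at most $nr\leq n^3$.

For $\by=\bx$ the last $r$ rows in \eqref{eqn T} form the matrix $(\,0\mid I_r\,)$, because $\delta_{\bx,\bx}e_0=0$. So $T(\bx)=e_0$ and $f(\bx)=1$.

Now assume $KL(\by)\cong KL(\bx)$. By \eqref{eqn rank} the $r+1$ vectors $\delta_{\bx,\by}e_0,\ldots,\delta_{\bx,\by}e_r$ are linearly dependent. For every linear form $\varphi_0:\ E^d\to\OO$ we therefore have
\begin{equation}
\varphi_0\bigl(\delta_{\bx,\by}T(\by)\bigr)=\det\bigl(\varphi_i(\delta_{\bx,\by}e_j)\bigr)_{0\leq i,j\leq r}=0.
\end{equation}
Hence $\delta_{\bx,\by}T(\by)=0$, that is, $T(\by)$ is a homomorphism from $L(\bx)$ to $L(\by)$. If these lattices are not isomorphic, then its determinant $f(\by)$ cannot be a unit.
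\end{proof}

\section{Counting lattices}

We now compare the polynomials attached to different lattices in the same $A$-module.

\begin{thm}\label{thm count}
An $A$-module $V$ of dimension $n\geq 1$ contains at most $\binom{dn^2+n^3}{n^3}$ isomorphism classes of full rigid $\Lambda$-lattices.
\end{thm}

\begin{proof}
Let $L(\bx^{(1)}),\ldots,L(\bx^{(N)})$ be pairwise non-isomorphic rigid lattices whose $K$-spans are isomorphic to $V$. Let $f_1,\ldots,f_N$ be the polynomials given by Theorem~\ref{thm separating}. Then
\begin{equation}\label{eqn identity}
\bigl(f_i(\bx^{(j)})\bigr)_{1\leq i,j\leq N}\equiv I_N\pmod\pi.
\end{equation}
This matrix is invertible, so $f_1,\ldots,f_N$ are linearly independent over $K$. They lie in the space of polynomials of degree at most $n^3$ in $dn^2$ variables, which has dimension $\binom{dn^2+n^3}{n^3}$.
\end{proof}

\section{Proofs of the main theorems and consequences}

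Theorem~A is now immediate. The passage to Theorem~B, which regards invertible bimodules as rigid $\Lambda^{\rm e}$-lattices, is taken from \cite[\S5]{EiseleGeometry}. We bound their ranks directly instead of passing to a basic order, so that $\OO$ need not be complete.

\begin{proof}[Proof of Theorem~A]
The algebra $A$ is semisimple, so it has finitely many modules of dimension at most $n$, up to isomorphism. Apply Theorem~\ref{thm count} to each of the non-zero ones.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The ring $\Lambda^{\rm e}$ is an $\OO$-order in the separable algebra $A^{\rm op}\otimes_K A$. Let $M$ represent an element of $\Pic_\OO(\Lambda)$. It is finitely generated and projective as a right $\Lambda$-module, and so it is a $\Lambda^{\rm e}$-lattice. The functor $-\otimes_\Lambda M$ is a self-equivalence of the category of $\Lambda^{\rm e}$-modules which takes $\Lambda$ to $M$. Hence
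\begin{equation}
\Ext^1_{\Lambda^{\rm e}}(M,M)\cong\Ext^1_{\Lambda^{\rm e}}(\Lambda,\Lambda)=0.
\end{equation}
Similarly, $-\otimes_A KM$ is a self-equivalence of the category of right $A$-modules which takes $A$ to $KM$. So $KM$ has the same length as $A$, which is at most $d=\dim_K A$. Each simple $A$-module has dimension at most $d$, and therefore $M$ has rank at most $d^2$. Theorem~A, applied to $\Lambda^{\rm e}$, shows that $\Pic_\OO(\Lambda)$ is finite.

Finally, two twisted bimodules $\Lambda_\alpha$ and $\Lambda_\beta$, for $\alpha,\beta\in\Aut_\OO(\Lambda)$, are isomorphic only if $\alpha$ and $\beta$ differ by an inner automorphism (see \cite[\S55]{CurtisReiner}). So $\Out_\OO(\Lambda)$ is finite too.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor blocks} and~\ref{cor bases}]
The algebra $KG$ is separable. Letting $G$ act on $\OO G$ by conjugation and using Shapiro's lemma, we get the well-known formula
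\begin{equation}
\HHH^1(\OO G)\cong H^1(G,\OO G)\cong\bigoplus_g\Hom(C_G(g),\OO)=0,
\end{equation}
where $g$ runs over representatives of the conjugacy classes. The last equality holds because the additive group of $\OO$ is torsion-free. The first Hochschild cohomology of a block is a direct summand of $\HHH^1(\OO G)$. Thus Theorem~B applies to $\OO G$ and to each of its blocks, which proves Corollary~\ref{cor blocks}.

A group basis is a subgroup of the unit group of $\OO G$ which is also an $\OO$-basis. All group bases have order $|G|$, so they are of finitely many isomorphism types. An isomorphism between two of them extends linearly to an automorphism of $\OO G$. The group bases of a given type therefore form one orbit under $\Aut_\OO(\OO G)$, and this orbit splits into at most $|\Out_\OO(\OO G)|$ conjugacy classes.
\end{proof}

It remains to remove the dependence on $d$ from the bound in Theorem~\ref{thm count}.

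\begin{proof}[Proof of Proposition~\ref{prop bounds}]
We may assume $n\geq1$. Keep the notation of the proof of Theorem~\ref{thm count}, and put $\bx=\bx^{(1)}$. As all $K$-spans are isomorphic, we have $\bx^{(j)}=g_j\bx g_j^{-1}$ for suitable $g_j\in\GL_n(K)$. Consider the functions
\begin{equation}
P_i(g)=(\det g)^{n^3}\cdot f_i(g\bx g^{-1})\qquad\text{for } g\in\GL_n(K).
\end{equation}
We have $g\bx g^{-1}=(\det g)^{-1}\,g\bx\adj(g)$, and both $\det g$ and the entries of $g\bx\adj(g)$ are homogeneous of degree $n$ in $g$. Since $\deg f_i\leq n^3$, each $P_i$ is a homogeneous polynomial of degree $n^4$ in the $n^2$ entries of $g$. The matrix $(P_i(g_j))_{i,j}$ arises from the one in \eqref{eqn identity} by multiplying its columns by non-zero scalars, so it is invertible over $K$. Hence $P_1,\ldots,P_N$ are linearly independent. There are at most $(n^4+1)^{n^2}$ monomials of degree $n^4$ in $n^2$ variables, which proves the first part.

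For the second part, recall from the proof of Theorem~B that the elements of $\Pic_\OO(\Lambda)$ are rigid $\Lambda^{\rm e}$-lattices of rank at most $d^2$. The semisimple algebra $A^{\rm op}\otimes_K A$ has at most $d^2$ simple modules, and so at most $(d^2+1)^{d^2}$ modules of dimension at most $d^2$, up to isomorphism. The first part now gives
\begin{equation}
|\Pic_\OO(\Lambda)|\leq (d^2+1)^{d^2}\,(d^8+1)^{d^4}.\qedhere
\end{equation}
\end{proof}

\end{document}
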